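\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,stmaryrd}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\one}{\mathds{1}}
\newcommand{\deq}{\coloneqq}
\newcommand{\dto}{\xrightarrow{\mathtt{d}}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\um}{\underline{m}}
\newcommand{\sfF}{\mathsf{F}}
\renewcommand{\hat}{\widehat}
\DeclarePairedDelimiter{\intset}{\llbracket}{\rrbracket}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\spec}{spec}
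\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand*{\theassumption}{\Alph{assumption}}

\title{\textbf{A reverse martingale approach to online spectral monitoring\\ of covariance matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Changes in a high-dimensional covariance matrix can be monitored through the one-step differences of linear spectral statistics of sequential Fisher matrices. The main theorem of Bao, Cheong, Li and Qiu asserts that, for every analytic test function, the standardized partial sums of these differences converge to a Brownian motion. We show that the theorem is false as stated: for $f(x)=x^2$ and Gaussian data it fails under every deterministic centering. We then give a short proof of a corrected theorem, with the original assumptions, scaling and limit, in which the mean of each difference is replaced by its leave-one-out average. For $f(x)=x$ the two centerings coincide and the original statement is recovered. By symmetry alone the centered differences are exact reverse martingale differences, so only first-order resolvent estimates are needed. The null limit of the open-ended CUSUM statistic follows.
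\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Sequential detection rules, from the CUSUM chart of \citet{Page} to the monitoring schemes of \citet{Chu}, need a threshold, and the threshold is often read off from an invariance principle. This paper concerns such a principle for high-dimensional covariance matrices. Vectors $y_i=\Sigma_i^{1/2}x_i\in\mathbb{R}^p$ arrive one at a time, the $x_i$ having i.i.d.\ standardized entries, and one tests
\[
H_0:\ \Sigma_i=\Sigma_0\ \text{ for all } i
\qquad\text{vs}\qquad
H_1:\ \Sigma_i \text{ switches to } \Sigma_1\ne\Sigma_0 \text{ at an unknown time}.
\]
Let $S_1$ be the sample covariance matrix of the first $k_1$ observations, let $S_{2,k}$ be that of observations $k_1+1,\dots,k$, and let $F_k=S_1^{-1}S_{2,k}$ be the Fisher matrix. \citet{BCLQ} proposed to accumulate the one-step differences
\[
L_k(f)=\Tr f(F_k)-\Tr f(F_{k-1})
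\]
of a \emph{linear spectral statistic} (LSS), standardized by their mean $\mu_k$ and standard deviation $\sigma_k$. Their Theorem 2.2, on which their threshold rests, claims a standard Brownian limit for the resulting partial sum process.

For a single Fisher matrix, the fluctuations of the LSS were determined by \citet{Zheng}. Along a growing sample, LSS have Gaussian limits that are in general not Brownian; see \citet{BG} for Jacobi matrices and \citet{DD1} for sample covariance matrices. A single one-step difference fluctuates on the smaller scale $p^{-1/2}$ \citep{CE,DD2}. Closest to our negative result is the work of \citet{GZ} on the Jacobi corners process. There, differences at macroscopically distinct levels are asymptotically independent, and yet their correlations contribute to the variance of weighted sums.

The same effect occurs here. In \citet[Section 5.1]{BCLQ}, $L_k-\mu_k$ is written as a martingale difference plus a remainder of order $1/p$. The remainder is then omitted from a sum of order $p$ terms whose coefficients are of order one. We prove that this omitted sum changes the limit when $f(x)=x^2$, whatever deterministic numbers are used for $\mu_k$. Hence the theorem cannot be proved in its printed form.

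In this work, we repair the statement and shorten the proof by the same device. We let each of the monitored observations play the role of the newest one, and center $L_k$ at the average $\hat\mu_k$ of the resulting differences. Then $L_k-\hat\mu_k$ is exactly a martingale difference in reversed time, and it remains only to find its variance to leading order. The argument needs no expansion of the mean, no cumulant expansion, no equation for products of two resolvents, and no tightness in the spectral parameter. From random matrix theory it takes only the limiting spectrum of a Fisher matrix, including its edges, and a moment bound for quadratic forms.

Several of the ideas are classical. The reading of jackknife moments as conditional moments along a reversed filtration is that of \citet{Sen}, and invariance principles for reversed martingales go back to \citet{Loynes}. Comparing the newest observation with its exchangeable predecessors also underlies the online tests of \citet{Vovk}. We use the rank-one case of the spectral shift formula of \citet{Krein}, and leave-one-out resolvent identities as in \citet{Silverstein}. The differences $L_k$ as a monitoring tool and the variance formula \eqref{eq:v} are due to \citet{BCLQ}. We rederive that formula and use none of their results.

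Section \ref{sec:main} states the corrected theorem, the counterexample and the null limit of the monitoring statistic. These are proved in Sections \ref{sec:BM}--\ref{sec:null} from one proposition, which is proved in Section \ref{sec:prop}. The Appendix states the published results that we cite.

We write $\intset{r}=\{1,\dots,r\}$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|X\|_{L^s}=(\E|X|^s)^{1/s}$. The order $\preceq$ is that of symmetric matrices. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, do not depend on $n$, on the time $k$ or on the spectral parameter $z$.

\section{Main Results}\label{sec:main}

\subsection{One-step LSS difference}

We work under $H_0$ throughout, with the assumptions of \citet{BCLQ}. Monitoring begins after $n$ observations.

\begin{assumption}[Data]\label{asm:A}
We have $y_i=\Sigma_0^{1/2}x_i$ with $\Sigma_0$ positive definite. The entries of the $x_i$ are i.i.d.\ and real, with mean $0$, variance $1$ and a finite moment of order $4+\delta$ for some $\delta>0$.
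\end{assumption}

\begin{assumption}[Scaling]\label{asm:B}
As $n\to\infty$, $p/k_1\to c_1\in(0,1)$ and $p/(n-k_1)\to c_2\in(0,\infty)$.
\end{assumption}

Put $s\deq2+\delta/2$ and $\kappa\deq\E x_{11}^4-3\ge-2$. At time $k$, write $r\deq k-k_1$ and $k_2\deq r-1$, so that
\[
S_1=\frac1{k_1}\sum_{i=1}^{k_1}y_iy_i^\top,\qquad
S_{2,k}=\frac1r\sum_{j=1}^{r}y_{k_1+j}y_{k_1+j}^\top,\qquad F_k=S_1^{-1}S_{2,k}.
\]
The spectrum of a Fisher matrix does not depend on $\Sigma_0$, so we take $\Sigma_0=I_p$ in the proofs.

For $c>0$, let $h\deq\sqrt{c_1+c-c_1c}$, $a\deq(1-h)^2/(1-c_1)^2$ and $b\deq(1+h)^2/(1-c_1)^2$. When $p/r\to c$, the limiting spectral distribution $\sfF_c$ of $F_k$ has mass $(1-1/c)_+$ at zero and density
\begin{equation}\label{eq:density}
\frac{(1-c_1)\sqrt{(b-x)(x-a)}}{2\pi x(c+c_1x)},\qquad a<x<b.
\end{equation}
Its companion Stieltjes transform $\um(z)\deq-(1-c)/z+c\int(x-z)^{-1}\dif\sfF_c(x)$ has the known closed form
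\begin{equation}\label{eq:m}
\frac1{\um(z)}=-\frac{(h^2+c_1)z+c(1-c)+c(1-c_1)\sqrt{(z-a)(z-b)}}{2h^2},
\end{equation}
where the square root behaves like $z$ at infinity. The intervals $\calI_c\deq[a\one\{c<1\},\,b]$ increase with $c$, and their endpoints are continuous in $c$.

A \emph{test function} is a real Borel function $f$ that is analytic and nonconstant on a neighborhood of $\calI_{c_2}$. Fix a compact interval $\calI$ with $\calI_{c_2}$ in its interior, and a positively oriented rectangle $\Gamma$ surrounding $\calI$, such that $f$ is holomorphic on and inside $\Gamma$. We take $\Gamma$ symmetric about the real axis and avoiding $0$. For all $c$ with $\calI_c\subset\calI$, set
\begin{equation}\label{eq:v}
v(c)\deq\frac{\kappa}{c}\biggl(\frac1{2\pi\iu}\oint_\Gamma f'(z)\,z\um(z)\dif z\biggr)^2+\frac1{\pi\iu}\oint_\Gamma\frac{f'(z)^2}{\um(z)}\dif z .
\end{equation}
Fix $T>0$ and let $N\deq n+\floor{nT}$. Deterministic numbers $\sigma_k>0$ are called \emph{admissible} if
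\[
\max_{n<k\le N}\bigl|k_2\sigma_k^2-v(p/k_2)\bigr|\to0 .
\]
This is the scaling in \citet[Proposition 2.1]{BCLQ}.

For $j\in\intset r$, let $F_k^{(j)}$ be the Fisher matrix formed from the $k_2$ monitored observations other than $y_{k_1+j}$. Thus $F_k^{(r)}=F_{k-1}$. Define
\[
L_{k,j}\deq\Tr f(F_k)-\Tr f(F_k^{(j)}),\qquad
\hat\mu_k\deq\frac1r\sum_{j=1}^rL_{k,j},\qquad
\hat\sigma_k^2\deq\frac1r\sum_{j=1}^r(L_{k,j}-\hat\mu_k)^2 .
\]
Then $L_k=L_{k,r}$, and $\E\hat\mu_k=\E L_k$ whenever the latter exists. We set all these statistics to zero if $S_1$ is singular, and we let $0/0=0$.

\begin{proposition}\label{pro:var}
Let Assumptions \ref{asm:A} and \ref{asm:B} hold and let $f$ be a test function. Then $v$ is continuous and strictly positive. There are events $E_k$, invariant under permutations of $x_{k_1+1},\dots,x_k$ and depending on $f$ only through $\calI$, such that $\Prob(\bigcap_{n<k\le N}E_k)\to1$ and, uniformly in $n<k\le N$,
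\begin{gather}
\|\one_{E_k}(L_k-\hat\mu_k)\|_{L^s}\le Cn^{-1/2},\label{eq:moment}\\
\E\bigl|\one_{E_k}k_2\hat\sigma_k^2-v(p/k_2)\bigr|\to0.\label{eq:var}
\end{gather}
\end{proposition}

\begin{theorem}[Weak convergence under $H_0$]\label{thm:BM}
Let Assumptions \ref{asm:A} and \ref{asm:B} hold. For every test function $f$ and all admissible $\sigma_k$, the process
\[
\hat W_{n,t}\deq\frac1{\sqrt n}\sum_{k=n+1}^{n+\floor{nt}}\frac{L_k-\hat\mu_k}{\sigma_k},\qquad0\le t\le T,
\]
converges in distribution in $D[0,T]$ to a standard Brownian motion $W$. The same holds with $\hat\sigma_k$ in place of $\sigma_k$.
\end{theorem}

The process $W_{n,t}$ of \citet{BCLQ} is defined in the same way, with deterministic numbers $\mu_k$ in place of $\hat\mu_k$. Since $r^{-1}\sum_jF_k^{(j)}=F_k$, an affine $f$ has $\hat\mu_k=0$, which is also their value of $\mu_k$. For such $f$, Theorem \ref{thm:BM} is therefore their Theorem 2.2. For general $f$ the centering has to be random.

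\begin{theorem}[Failure of deterministic centering]\label{thm:counter}
Let $x_{11}$ be standard Gaussian, let $f(x)=x^2$, and let Assumption \ref{asm:B} hold. For all deterministic $\mu_k$ and all admissible $\sigma_k$, every subsequential limit in distribution of $W_{n,T}$ has second moment strictly greater than $T$. The exact standard deviations $\sigma_k=(\var L_k)^{1/2}$ are admissible.
\end{theorem}

This refutes the printed theorem whether $\mu_k,\sigma_k$ are read as exact moments or as their explicit approximations. We do not classify the test functions for which a deterministic centering works; in particular, we do not decide this for $\log(1+x)$. Theorem \ref{thm:BM} applies to all of them.

\subsection{Online detection procedure}

We keep the weights of \citet{BCLQ}.

\begin{assumption}[Weight]\label{asm:C}
Let $w(n,i)=\rho(i/n)\one\{i>\ell_n\}$ with $\ell_n/n\to0$. Here $\rho\ge0$ is continuous on $(0,e_\rho]\cap\mathbb{R}$, where $e_\rho=\sup\{t:\rho(t)>0\}$, and $\rho(t)\le C\min(t^{-\gamma},t^{-1})$ for some $0\le\gamma<1/2$.
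\end{assumption}

An alarm is raised when
\[
\hat T_p(n,i)\deq\frac{w(n,i)}{\sqrt n}\biggl|\sum_{k=n+1}^{n+i}Z_k\biggr|,\qquad Z_k\deq\frac{L_k-\hat\mu_k}{\hat\sigma_k},
\]
first exceeds a threshold. The variable $Z_k$ is computed from $y_1,\dots,y_k$ without knowledge of $\Sigma_0$ or $\kappa$. For example, if $f(x)=\log(1+x)$, then up to a term that does not depend on $j$,
\[
L_{k,j}=-\log\bigl\{1-y_{k_1+j}^\top(rS_{2,k}+k_2S_1)^{-1}y_{k_1+j}\bigr\}.
\]

\begin{theorem}[Limiting null distribution]\label{thm:null}
Under Assumptions \ref{asm:A}--\ref{asm:C}, for every test function,
\[
\sup_{i\ge1}\hat T_p(n,i)\dto\sup_{t>0}\rho(t)|W(t)|.
\]
\end{theorem}

This is the limit claimed for the original statistic in \citet[Theorem 2.3]{BCLQ}. We do not study the behavior under $H_1$.

\section{Proof of Theorem \ref{thm:BM}}\label{sec:BM}

Let $\calG_k$ be the $\sigma$-algebra generated by the functions of $(x_i)_{i\ge1}$ that are symmetric in $x_{k_1+1},\dots,x_k$. It decreases with $k$, and conditioning on it means averaging over the permutations of these vectors. The variable $L_k$ is $\calG_{k-1}$-measurable, and a uniform permutation turns it into $L_{k,j}$ with $j$ uniform in $\intset r$. So if $\psi_k$ is $\calG_k$-measurable and $\psi_k\hat\sigma_k\in L^2$, then $X_k\deq\psi_k(L_k-\hat\mu_k)$ is $\calG_{k-1}$-measurable and
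\begin{equation}\label{eq:reverse}
\E(X_k\mid\calG_k)=0,\qquad\E(X_k^2\mid\calG_k)=\psi_k^2\hat\sigma_k^2 .
\end{equation}
Read in decreasing order of $k$, the $X_k$ are thus martingale differences. A forward partial sum is the total minus a backward partial sum, so Doob's inequality gives, for every $\ell\ge1$,
\begin{equation}\label{eq:doob}
\biggl\|\max_{i\le\ell}\Bigl|\sum_{k=n+1}^{n+i}X_k\Bigr|\biggr\|_{L^2}\le3\biggl(\sum_{k=n+1}^{n+\ell}\E X_k^2\biggr)^{1/2}.
\end{equation}

Put $\chi_k\deq(\sqrt n\,\sigma_k)^{-1}\asymp1$ and $d_k\deq\chi_k\one_{E_k}(L_k-\hat\mu_k)$. By \eqref{eq:reverse} and Proposition \ref{pro:var},
\begin{equation}\label{eq:clt}
\max_{n<k\le N}\E\bigl|n\E(d_k^2\mid\calG_k)-1\bigr|\to0,\qquad
\sum_{k=n+1}^N\E|d_k|^s\le Cn^{1-s/2}\to0 .
\end{equation}
By Lemma \ref{lem:fclt}, the process $W_n^{\leftarrow}(t)\deq\sum_{i=1}^{\floor{nt}}d_{N+1-i}$ converges to a Brownian motion $W^\leftarrow$. On $\bigcap_kE_k$,
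\[
\hat W_{n,t}=W_n^\leftarrow(T)-W_n^\leftarrow\Bigl(\frac{\floor{nT}-\floor{nt}}n\Bigr).
\]
The last argument is within $1/n$ of $T-t$, and $W^\leftarrow$ is continuous. Hence $\hat W_n$ converges to $W^\leftarrow(T)-W^\leftarrow(T-\cdot)$, which is a standard Brownian motion.

Finally, \eqref{eq:reverse} and the inequality $(1-x)^2\le|1-x^2|$ for $x\ge0$ give
\[
\E(Z_k-\sqrt n\,d_k)^2\le\E\bigl|1-\one_{E_k}\hat\sigma_k^2/\sigma_k^2\bigr|\to0
\]
uniformly in $k$. By \eqref{eq:doob}, the partial sums of $Z_k/\sqrt n-d_k$ tend to zero uniformly, in $L^2$. This proves the second assertion. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

We split $W_{n,T}$ into the martingale above and a drift. The drift has variance of order one, and its correlation with the martingale is asymptotically nonnegative. Sums over $k$ and $l$ run from $n+1$ to $N$.

\paragraph{The drift.}
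Let $\alpha_{ij}\deq x_{k_1+i}^\top S_1^{-1}x_{k_1+j}$ and $\tau\deq\Tr S_1^{-1}$. Then
\[
\Tr F_k^2=\frac1{r^2}\sum_{i,j\le r}\alpha_{ij}^2=U_k+\frac{\Delta_k}r,\qquad
U_k\deq\frac1{r(r-1)}\sum_{i\ne j}\alpha_{ij}^2,\qquad
\Delta_k\deq\frac1r\sum_i\alpha_{ii}^2-U_k .
\]
Both $U_k$ and $\Delta_k$ equal the average of their leave-one-out versions. Therefore, exactly,
\begin{equation}\label{eq:muhat}
\hat\mu_k=-\frac{\Delta_k}{r(r-1)}=-\frac{\tau^2+2\tau Y_k+Q_k}{r(r-1)},
\end{equation}
where
\[
Y_k\deq\frac1r\sum_i(\alpha_{ii}-\tau)=\Tr F_k-\tau,\qquad Q_k\deq\frac1r\sum_i(\alpha_{ii}-\tau)^2-U_k .
\]
The event
\begin{equation}\label{eq:Omega}
\Omega\deq\bigl\{\spec S_1\subset[(1-\sqrt{c_1})^2/2,\,4]\bigr\}
\end{equation}
has probability tending to one by Lemma \ref{lem:spec}. On $\Omega$ and given $S_1$, the fourth moments of $\alpha_{11}-\tau$ and $\alpha_{12}$ are $O(n^2)$ by Lemma \ref{lem:quad}. Terms of $Q_k$ with disjoint indices are conditionally independent, so $\var(Q_k\mid S_1)=O(n)$. Replacing each $Q_k$ by $\E(Q_k\mid S_1)$ thus changes $\sum_k\chi_k(\hat\mu_k-\mu_k)$ by $O_{\Prob}(n^{-1/2})$. We obtain
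\begin{equation}\label{eq:split}
W_{n,T}=M_n+D_n+\Theta_n+o_{\Prob}(1),\qquad M_n\deq\sum_kd_k,\qquad D_n\deq-\sum_k\theta_kY_k .
\end{equation}
Here $\Theta_n$ is a function of $S_1$, which absorbs the $\mu_k$, and
\[
\theta_k\deq\one_\Omega\frac{2\tau\chi_k}{r(r-1)}\asymp\frac{\one_\Omega}n .
\]

\paragraph{The excess variance.}
By \eqref{eq:clt}, $\E M_n^2\to T$. On $\Omega$,
\[
\E(Y_kY_l\mid S_1)=\frac{2\Tr S_1^{-2}}{\max(k,l)-k_1}\asymp1,
\]
so $\E D_n^2\asymp1$. Now consider the cross terms $-\E(\theta_ld_kY_l)$. For $l\ge k$ they vanish, since $\theta_lY_l$ is $\calG_k$-measurable. For $l<k$, symmetry gives $\E(\theta_lY_l\mid\calG_{k-1})=\theta_lY_{k-1}$. Hence
\begin{align*}
-\E(\theta_ld_kY_l)&=\E\{\theta_ld_k(Y_k-Y_{k-1})\}\\
&=\frac{\chi_k}4\E\bigl[\theta_l\one_{E_k}\{\hat\sigma_k^2(x^2+x)-\hat\sigma_k^2(x^2-x)\}\bigr].
\end{align*}
The second line, in which the test function is displayed, follows from $Y_k-Y_{k-1}=L_k(x)$ and polarization of \eqref{eq:reverse}. Since $\kappa=0$ and $(2x+1)^2\ge(2x-1)^2$ for $x\ge0$, formula \eqref{eq:vreal} below shows that $v$ is at least as large for $x^2+x$ as for $x^2-x$. By \eqref{eq:var}, the cross terms are therefore uniformly bounded below by $-o(n^{-2})$. With $V_n\deq M_n+D_n$, we conclude that
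\begin{equation}\label{eq:excess}
\liminf_{n\to\infty}\E V_n^2>T .
\end{equation}

\paragraph{Passage to the limit.}
Burkholder's inequality and \eqref{eq:moment} give $\|M_n\|_{L^s}^2\le C\sum_k\|d_k\|_{L^s}^2\le C$. Lemma \ref{lem:quad}, applied to the block diagonal matrix with $r$ blocks $S_1^{-1}/r$, gives $\|\one_\Omega Y_k\|_{L^s}\le C$. So $V_n^2$ is uniformly integrable. Also $\E(V_n\mid S_1)=0$, as $S_1$ is $\calG_k$-measurable for every $k$.

Suppose that $W_{n,T}$ converges in distribution along a subsequence. By \eqref{eq:split}, $\Theta_n$ is tight along it, and $(\Theta_n,V_n)\dto(\Theta,V)$ along a further subsequence. Uniform integrability gives $\E\{V\varphi(\Theta)\}=0$ for bounded continuous $\varphi$, that is, $\E(V\mid\Theta)=0$. Together with \eqref{eq:excess}, it also gives $\E V^2>T$. Thus
\[
\E(\Theta+V)^2=\E\Theta^2+\E V^2>T .
\]

\paragraph{The exact variance is admissible.}
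By Lemma \ref{lem:inverse}, each moment of $\|S_1^{-1}\|$ is bounded for large $n$. We use $\var L_k=\E\hat\sigma_k^2+\var\hat\mu_k$. As a function of $x_1,\dots,x_{k_1}$, the trace $\tau$ satisfies $\|\nabla\tau\|^2=4\Tr S_1^{-3}/k_1$. The Gaussian Poincar\'e inequality then gives $\var(\tau^2)=O(n^2)$. Lemma \ref{lem:quad} gives $\E(\tau^2Y_k^2)+\E Q_k^2=O(n^2)$. Hence $\var\hat\mu_k=O(n^{-2})$ by \eqref{eq:muhat}. Next,
\[
k_2^2(L_{k,1}-L_{k,2})=(\alpha_{11}-\alpha_{22})(\alpha_{11}+\alpha_{22})+2\sum_{j=3}^r(\alpha_{1j}^2-\alpha_{2j}^2).
\]
The sum is a difference of two quadratic forms with a common independent matrix, whose Frobenius norm is $O(n^{3/2})$ in $L^4$. By Lemma \ref{lem:quad} and H\"older's inequality, the right side is $O(n^{3/2})$ in $L^4$. So $k_2\hat\sigma_k^2$ is bounded in $L^2$, and the indicator in \eqref{eq:var} can be removed. This gives $k_2\var L_k-v(p/k_2)\to0$ uniformly in $k$. \qed

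\section{Proof of Theorem \ref{thm:null}}\label{sec:null}

As in \citet[Section 6]{BCLQ}, we cut off small and large times. By \eqref{eq:reverse}, $\E Z_k^2\le1$ for \emph{all} $k>n$. Hence \eqref{eq:doob} gives, for every $j\in\mathbb{Z}$,
\[
\E\sup_{2^j<i/n\le2^{j+1}}\hat T_p(n,i)\le C\min\bigl(2^{j(1/2-\gamma)},\,2^{-j/2}\bigr),
\]
where an empty supremum is zero. The same bound holds for $\rho(t)|W(t)|$ on $(2^j,2^{j+1}]$, and it is summable in $j$. So both suprema, taken over times outside $[\varepsilon,1/\varepsilon]$, tend to zero in $L^1$ as $\varepsilon\to0$, uniformly in $n$. On $[\varepsilon,\min(1/\varepsilon,e_\rho)]$ the function $\rho$ is uniformly continuous, and $i>\ell_n$ there for large $n$. The supremum over this interval converges by Theorem \ref{thm:BM} and the continuous mapping theorem. Letting $\varepsilon\to0$ finishes the proof. \qed

\section{Proof of Proposition \ref{pro:var}}\label{sec:prop}

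\subsection{The events}

At time $k$, let $u_j\deq x_{k_1+j}/\sqrt{k_2}$. For $J\subset\intset r$, with $\Omega$ as in \eqref{eq:Omega}, define
\[
B^J\deq\sum_{j\in\intset r\setminus J}u_ju_j^\top,\qquad H^J\deq S_1^{-1}B^J,\qquad
E^J\deq\Omega\cap\{\spec H^J\subset\calI\},\qquad E_k\deq\bigcap_{|J|\le4}E^J .
\]
We omit the superscript on matrices when $J=\varnothing$, and write $j$ for $\{j\}$. Thus $H=(r/k_2)F_k$ and $H^j=F_k^{(j)}$. The event $E_k$ is invariant under permutations of the $u_j$, and also under permutations of the $p$ coordinates.

Fix a small $\eta>0$ and cut the positive integers into consecutive blocks of length $\floor{\eta n}$. For $n<k\le N$ and $|J|\le4$, there are unions of blocks $\Pi_-\subset\intset r\setminus J\subset\Pi_+$ whose sizes are within $6\eta n$ of $k_2$. Their sample covariance matrices satisfy
\[
(1-C\eta)S_{\Pi_-}\preceq B^J\preceq(1+C\eta)S_{\Pi_+}.
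\]
The number of unions that occur is bounded in $n$. By Lemma \ref{lem:spec}, with probability tending to one, all the spectra of $S_1^{-1}S_{\Pi_\pm}$ lie within $\eta$ of $\calI_{c_2+C\eta}$. For $\eta$ small enough, this shows that $\Prob(\bigcap_kE_k)\to1$.

The continuity of $v$ is clear from \eqref{eq:m}. It therefore suffices to prove \eqref{eq:moment} and \eqref{eq:var} along an arbitrary sequence $k=k(n)$, and by passing to subsequences we may assume $p/k_2\to c\in(0,c_2]$. Write $E=E_k$, and
\[
X\approx Y\quad\text{for}\quad\E(\one_E|X-Y|)\to0 .
\]
Two rules will be used. If $X_1\approx Y$ with $Y$ symmetric in the $u_j$, and $X_j$ is obtained from $X_1$ by exchanging $u_1$ and $u_j$, then $r^{-1}\sum_jX_j\approx Y$; we call this \emph{averaging over $j$}. Also, a relation $\approx$ that holds for each $z\in\Gamma$, between quantities uniformly bounded on $E$, may be integrated over $\Gamma$.

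\subsection{Linearization}

For $z\in\Gamma$ and $|J|\le4$, let $R^J\deq(B^J-zS_1)^{-1}$ on $E^J$, and $R^J\deq0$ otherwise. This matrix is independent of $(u_j)_{j\in J}$, and $\|R^J\|\le C$, as one sees by conjugating with $S_1^{1/2}$. On $E^J\cap E^{J'}$ the difference $R^J-R^{J'}$ has bounded rank, hence bounded trace and Frobenius norm. Put
\[
q_j\deq u_j^\top R^ju_j,\qquad g\deq\Tr R/k_2 .
\]
For $j\in J$, apply Lemma \ref{lem:quad} to the matrices $R^j$ and $\one_{E^j\cap E^J}(R^j-R^J)$, which are independent of $u_j$. This gives
\begin{equation}\label{eq:q}
\|\one_E(q_j-g)\|_{L^s}\le Cn^{-1/2},\qquad\|\one_E(q_j-u_j^\top R^Ju_j)\|_{L^s}\le Cn^{-1}.
\end{equation}

On $E$, the ordered eigenvalues $\lambda_i$ of $H$ and $\lambda_i'$ of $H^j$ interlace. The intervals $(\lambda_i',\lambda_i)$ are thus disjoint, with union $\mathcal U_j\subset\calI$. Let $\phi_j(z)\deq\int_{\mathcal U_j}(x-z)^{-1}\dif x$. The determinant formula for rank-one updates and Cauchy's formula give
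\[
1+q_j=\prod_i\frac{\lambda_i-z}{\lambda_i'-z}=e^{\phi_j},\qquad
\Tr f(H)-\Tr f(H^j)=\int_{\mathcal U_j}f'(x)\dif x=-\frac1{2\pi\iu}\oint_\Gamma f'\phi_j\dif z .
\]
Now $|\phi_j|\le C$, and $|\operatorname{Im}\phi_j|$ is at most the angle under which $\calI$ is seen from $z$. On $\Gamma$ this angle stays away from $\pi$. So $1+q_j$ lies in a fixed compact set $\mathcal K\subset\mathbb{C}\setminus(-\infty,0]$, and $\phi_j$ is its principal logarithm. The divided difference of the logarithm, extended by the derivative on the diagonal, is continuous and bounded on $\mathcal K^2$. If $\omega$ denotes its value at $(1+q_1,1+q_2)$, then on $E$
\begin{equation}\label{eq:diff}
L_{k,1}-L_{k,2}=-\frac1{2\pi\iu}\oint_\Gamma f'\omega\,(q_1-q_2)\dif z .
\end{equation}
By \eqref{eq:q} and symmetry,
\begin{equation}\label{eq:pair}
\|\one_E(L_{k,i}-L_{k,j})\|_{L^s}\le Cn^{-1/2}\qquad\text{for all }i,j.
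\end{equation}
Since $L_k-\hat\mu_k=r^{-1}\sum_j(L_{k,r}-L_{k,j})$, this proves \eqref{eq:moment}.

Next we identify the limit of $\omega$. Let $\beta_j\deq(1+q_j)^{-1}$, which is bounded on $E$. The Sherman--Morrison formula gives $Ru_j=\beta_jR^ju_j$, and so $\beta_j=1-u_j^\top Ru_j$. By Lemma \ref{lem:spec},
\begin{equation}\label{eq:beta}
\frac1r\sum_j\beta_j=1-\frac1r\Tr H(H-z)^{-1}\approx1-c\int\frac{x}{x-z}\dif\sfF_c(x)=-z\um(z)\eqqcolon\beta .
\end{equation}
By \eqref{eq:q}, $\beta_1(1+g)\approx1$. Averaging over $j$ yields $\beta(1+g)\approx1$. Hence $\beta\ne0$ and
\begin{equation}\label{eq:limits}
1+q_j\approx1+g\approx1/\beta,\qquad\beta_j\approx\beta,\qquad\omega\approx\beta .
\end{equation}

Define the real symmetric matrices
\[
A^J\deq-\frac1{2\pi\iu}\oint_\Gamma f'\beta R^J\dif z .
\]
They satisfy $\|A^J\|\le C$, and $\|A^J-A\|_F\le C$ on $E$. From now on let $J=\intset4$, and put
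\[
\zeta_j\deq\sqrt{k_2}\,\bigl(u_j^\top A^Ju_j-\Tr A^J/k_2\bigr),\qquad j\in J.
\]
In \eqref{eq:diff} we replace $\omega$ by $\beta$, using \eqref{eq:q}, \eqref{eq:limits} and the Cauchy--Schwarz inequality. We then replace $q_j$ by $u_j^\top R^Ju_j$, using \eqref{eq:q}. The result is
\begin{equation}\label{eq:lin}
\sqrt{k_2}\,(L_{k,1}-L_{k,2})\approx\zeta_1-\zeta_2,\qquad\sqrt{k_2}\,(L_{k,3}-L_{k,4})\approx\zeta_3-\zeta_4 .
\end{equation}
Given $A^J$, the four $\zeta_j$ are i.i.d.\ and centered. By Lemma \ref{lem:quad}, their conditional $s$-th absolute moments are at most $C$, and their conditional variance is
\begin{equation}\label{eq:vn}
v_n\deq\frac2{k_2}\Tr(A^J)^2+\frac\kappa{k_2}\sum_i(A^J_{ii})^2\approx\frac2{k_2}\Tr A^2+\frac\kappa{k_2}\sum_iA_{ii}^2 .
\end{equation}

\subsection{The conditional variance}

We show that $v_n\approx v(c)$, treating the two terms of \eqref{eq:vn} in turn.

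\paragraph{The trace.}
On $E$, consider the symmetric matrix $P\deq-\frac1{2\pi\iu}\oint_\Gamma f'R\dif z=f'(H)S_1^{-1}$. We have $Ru_1=\beta_1R^1u_1$, $\beta_1\approx\beta$ and $\|u_1\|^2\le\|B\|\le C$. Together with Lemma \ref{lem:quad}, these give
\[
\|Pu_1\|^2\approx\|A^1u_1\|^2\approx\Tr(A^1A^1)/k_2\approx\Tr(AA)/k_2 .
\]
Average over $j$, and use $PBP=Hf'(H)^2S_1^{-1}$ and $g\approx1/\beta-1$:
\begin{equation}\label{eq:trace}
\frac{\Tr(AA)}{k_2}\approx\frac{\Tr PBP}r=-\frac1{2\pi\iu}\oint_\Gamma zf'(z)^2\,\frac{\Tr R}r\dif z\approx\frac1{2\pi\iu}\oint_\Gamma\frac{f'(z)^2}{\um}\dif z .
\end{equation}

\paragraph{The diagonal.}
Write $B-zS_1=X\Lambda X^\top$, where $X=(x_1,\dots,x_k)$ and $\Lambda$ is diagonal with entries $-z/k_1$ and $1/k_2$. Let $\xi_1^\top,\xi_2^\top$ be the first two rows of $X$, and let $X_0$ consist of the other rows. The event $E^\varnothing$ is defined by matrix inequalities, which pass to principal submatrices. So it is contained in an event determined by $X_0$ on which $\|(X_0\Lambda X_0^\top)^{-1}\|\le C$ and $\|X_0\|^2\le Cn$. On that event,
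\[
M\deq\Lambda-\Lambda X_0^\top(X_0\Lambda X_0^\top)^{-1}X_0\Lambda
\]
has $\|M\|\le C/n$, and hence $\|M\|_F\le Cn^{-1/2}$. By Schur's formula, on $E$ the upper left $2\times2$ block of $R$ is the inverse of $(\xi_i^\top M\xi_l)_{i,l\le2}$. That block has bounded determinant. Cramer's rule and Lemma \ref{lem:quad} therefore give
\[
|R_{11}-R_{22}|\le C\,|\xi_1^\top M\xi_1-\xi_2^\top M\xi_2|\approx0 .
\]
Thus $A_{11}\approx A_{22}$. By symmetry of the coordinates, $p^{-2}\sum_{i,l}(A_{ii}-A_{ll})^2\approx0$. Since $\beta g\approx1-\beta=1+z\um$, we get
\begin{equation}\label{eq:diag}
\frac1{k_2}\sum_iA_{ii}^2\approx\frac1c\Bigl(\frac{\Tr A}{k_2}\Bigr)^2\approx\frac1c\biggl(\frac1{2\pi\iu}\oint_\Gamma f'(z)\,z\um\dif z\biggr)^2 .
\end{equation}
Equations \eqref{eq:vn}--\eqref{eq:diag} give $v_n\approx v(c)$.

\subsection{Averaging over pairs}

Let $V_{ij}\deq\one_Ek_2(L_{k,i}-L_{k,j})^2/2$, so that $\one_Ek_2\hat\sigma_k^2=r^{-2}\sum_{i,j}V_{ij}$. Fix $K>0$. By \eqref{eq:pair}, replacing each $V_{ij}$ by $V_{ij}\wedge K$ changes this average by at most $CK^{1-s/2}$ in $L^1$. All but $O(r^3)$ quadruples of indices have distinct entries. With $v=v(c)$, symmetry and \eqref{eq:lin} therefore give
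\begin{align*}
\E\biggl(\frac1{r^2}\sum_{i,j}(V_{ij}\wedge K)-v\biggr)^2
&=\E\bigl\{(V_{12}\wedge K-v)(V_{34}\wedge K-v)\bigr\}+o(1)\\
&=\E\Bigl(\E\bigl[\tfrac12(\zeta_1-\zeta_2)^2\wedge K\bigm|A^J\bigr]-v\Bigr)^2+o(1).
\end{align*}
The inner conditional expectation is within $CK^{1-s/2}$ of $v_n$, which is bounded and tends to $v$ in probability. Letting $n\to\infty$ and then $K\to\infty$ proves \eqref{eq:var}.

\subsection{Positivity}

In the first integral of \eqref{eq:v}, insert the integral formula for $-z\um$ from \eqref{eq:beta}. In the second, insert \eqref{eq:m}, shrink $\Gamma$ to $[a,b]$ and compare with \eqref{eq:density}. This gives
\begin{equation}\label{eq:vreal}
v(c)=\kappa c\Bigl(\int xf'(x)\dif\sfF_c\Bigr)^2+\frac{2c}{h^2}\,\mathcal E,\qquad
\mathcal E\deq\int x(c+c_1x)f'(x)^2\dif\sfF_c>0 .
\end{equation}
At $z=-c/c_1$, formula \eqref{eq:m} gives $-z\um=h^2/(c+c_1)$. By \eqref{eq:beta}, this says that
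\[
\int\frac{x}{c+c_1x}\dif\sfF_c=\frac1{c+c_1}.
\]
The Cauchy--Schwarz inequality now yields $(\int xf'\dif\sfF_c)^2\le\mathcal E/(c+c_1)$. Since $\kappa\ge-2$ and $h^2<c+c_1$,
\[
v(c)\ge2c\Bigl(\frac1{h^2}-\frac1{c+c_1}\Bigr)\mathcal E>0 .
\]
This completes the proof of Proposition \ref{pro:var}. \qed

\appendix
\section{Auxiliary lemmas}

\begin{lemma}[Limiting spectrum]\label{lem:spec}
Let Assumption \ref{asm:A} hold with $\Sigma_0=I_p$, and let $p/k_1\to c_1\in(0,1)$ and $p/(k-k_1)\to c\in(0,\infty)$. Then, in probability, the extreme eigenvalues of $S_1$ converge to $(1\pm\sqrt{c_1})^2$, and the empirical spectral distribution of $F_k$ converges weakly to $\sfF_c$. Every fixed neighborhood of $\calI_c$ contains $\spec F_k$ with probability tending to one.
\end{lemma}

For the first statement see \citet{BY}. For the second see \citet{Silverstein} and \citet[Section 4.4]{BS10}. The third is Theorem 1.1 of \citet{BS98} and its corollary on extreme eigenvalues, with population matrix $S_1^{-1}$.

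\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $x$ have i.i.d.\ real entries with mean $0$, variance $1$, fourth moment $3+\kappa$ and a finite moment of order $2q$, where $q\ge2$. For every deterministic complex matrix $M$,
\[
\|x^\top Mx-\Tr M\|_{L^q}\le C\|M\|_F,
\]
where $C$ depends only on $q$ and the law of the entries. If $M$ is real and symmetric, then $\var(x^\top Mx)=2\Tr M^2+\kappa\sum_iM_{ii}^2$.
\end{lemma}

The inequality follows from \citet[Lemma B.26]{BS10}, and the identity from expanding the square.

\begin{lemma}[Martingale invariance principle]\label{lem:fclt}
For each $n$, let $(X_{n,i},\mathcal F_{n,i})_{i\le nT}$ be martingale differences. Suppose that $\sum_{i\le nt}\E(X_{n,i}^2\mid\mathcal F_{n,i-1})\to t$ in probability for every $t\le T$, and that $\sum_i\E|X_{n,i}|^s\to0$ for some $s>2$. Then $t\mapsto\sum_{i\le nt}X_{n,i}$ converges in distribution in $D[0,T]$ to a standard Brownian motion.
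\end{lemma}

This is \citet[Theorem 18.2]{Bill}, with Lyapunov's condition in place of Lindeberg's.

\begin{lemma}[Gaussian inverse]\label{lem:inverse}
For standard Gaussian data with $k_1-p\ge4$, and all $t\ge1$,
\[
\Prob\Bigl(\|S_1^{-1}\|^{1/2}\ge\frac{ek_1}{k_1-p+1}\,t\Bigr)\le t^{-(k_1-p+1)}.
\]
\end{lemma}

This is \citet[Proposition 10.4]{HMT}. It is used only for the last assertion of Theorem \ref{thm:counter}.

\end{document}
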